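\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand\qed{\begin{flushright}{\bf q.e.d.}\end{flushright}}
\newcommand\prf{\noindent{\bf Proof :}\ }
\newcommand\bits{\{0,1\}}
\newcommand\TAUT{\mathrm{TAUT}}

\begin{document}

\title{Optimal proof search on incompressible formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kraj\'{\i}\v{c}ek proved that an optimal proof search algorithm exists iff a p-optimal proof system does. His argument tests algorithms on uniform sequences of tautologies, and he left open the question:
\begin{itemize}
\item {\em Does the equivalence survive when simple formulas are excluded from the comparison?}
\end{itemize}
Measuring simplicity by Levin's $Kt$ complexity, we show that:
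\begin{itemize}
\item it survives, unconditionally, when algorithms are compared only on sets of formulas of super-logarithmic complexity; for systems with two elementary closure properties the whole resulting quasi-ordering equals p-simulation,

\item for any $f(m)=o(m)$, an algorithm optimal on formulas with $Kt(\tau)\geq f(|\tau|)$ yields a proof system that is optimal with respect to proof size,

\item this system is p-optimal if Las Vegas search can be derandomized, and for $f(m)\geq m^\epsilon$ that hypothesis is also necessary, unless no such algorithm exists,

\item under an exponential circuit lower bound one may, in addition, compare only on sets that are hard for every algorithm,

\item for every prescribed super-logarithmic $f$ the equivalence fails relative to an oracle.
\end{itemize}
We also prove an effective version of the equivalence: proof search algorithms can be sped up by a computable operator iff the gap theorem holds with a bound that is constructible in NP.
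\end{abstract}

\section{Introduction}

A {\bf proof system} in the sense of Cook and Reckhow \cite{CR} is a p-time map $P$ from $\bits^*$ onto the set $\TAUT$ of DeMorgan tautologies. A string $w$ is a $P$-proof of the formula $P(w)$. We write $P\geq_p Q$ if a p-time function turns $Q$-proofs into $P$-proofs of the same formulas. The system $P$ is {\bf p-optimal} if $P\geq_p Q$ for all $Q$. It is {\bf size-optimal} if for every $Q$ there is such a translation, not necessarily efficient, that increases length at most polynomially. Whether systems of either kind exist has been open since the work of Kraj\'{\i}\v{c}ek and Pudl\'ak \cite{KP}.

Kraj\'{\i}\v{c}ek \cite{Kra} defines a {\bf proof search algorithm} as a pair $(A,P)$ in which $A$ is a total deterministic algorithm that finds a $P$-proof of every tautology. He puts $(A,P)\geq_t(B,Q)$ if $time_A(\tau)\le time_B(\tau)^{O(1)}$ on $\TAUT$. He also introduces the {\bf information-efficiency function}
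$$
i_P(\tau):=\min\{Kt(w|\tau)\ |\ P(w)=\tau\}
$$
and puts $P\geq_i Q$ if $i_P\le O(i_Q)$. Here $Kt(w|u)$ is Levin's complexity \cite{Lev}: the minimum of $|e|+\lceil\log t\rceil$ over programs $e$ that print $w$ on input $u$ within $t$ steps. We write $Kt(w)$ for $Kt(w|0)$.

The main theorem of \cite{Kra} concerns systems $P$ that contain resolution and satisfy a closure condition. It says that $P$ is p-optimal iff $P$ is $\geq_i$-maximal iff some $(A,P)$ is $\geq_t$-maximal. Its predecessors are the theorems on optimal acceptors of Kraj\'{\i}\v{c}ek and Pudl\'ak \cite{KP} and Messner \cite{Mes}. Chen, Flum and M\"uller \cite{CFM} showed that if $\TAUT$ has no optimal acceptor then every acceptor is slow on some p-time constructible sequence.

\bigskip

In all these results an algorithm can lose to a competitor that merely remembers one easily generated family of tautologies. Kraj\'{\i}\v{c}ek \cite[Secs.~2 and 7]{Kra} considers three remedies:
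\begin{enumerate}
\item[(a)] remove one p-time constructible sequence from the comparison, or avoid all of them,
\item[(b)] test only formulas above a complexity threshold such as $Kt(\tau)\geq(\log|\tau|)^2$,
\item[(c)] test only formulas on which the algorithms have non-trivial work to do.
\end{enumerate}
He leaves open whether a coarser quasi-ordering can have a maximal element when no p-optimal system exists.

In this paper we extend the main theorem of \cite{Kra} to all three settings. Section~\ref{simple} treats (a) without any hypothesis from complexity theory. The result holds for pairs of systems, not only for maximal ones. In particular $\geq_i$ and $\geq_p$, which \cite{Kra} expects to differ, agree on the usual systems.

Section~\ref{threshold} treats (b) for all thresholds $o(|\tau|)$. Size-optimality follows unconditionally, and for thresholds above $|\tau|^\epsilon$ we determine exactly the hypothesis needed for p-optimality. Section~\ref{cores} treats (b) and (c) together, assuming a circuit lower bound. Section~\ref{oracle} shows that no relativizing proof gives an unconditional theorem for a prescribed super-logarithmic threshold. Section~\ref{effective} proves an effective form of the equivalence and adds to it a statement that speaks only about running times of Turing machines.

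\section{Simple formulas removed}\label{simple}

We use the following facts from \cite[Secs.~2 and 3]{Kra}.

\begin{lemma}[Kraj\'{\i}\v{c}ek]\label{basic}
Let $P$ be a proof system.
\begin{enumerate}
\item If a fixed algorithm prints a $P$-proof of its input $\tau$ in $t$ steps then $i_P(\tau)\le\log t+O(1)$. Also $\log|\tau|\le O(i_P(\tau))$.
\item There is a total algorithm $B_P$ that finds a $P$-proof of any tautology $\tau$ in $2^{O(i_P(\tau))}$ steps.
\end{enumerate}
\end{lemma}

The algorithm $B_P$ is a universal search. Its program is computable from a program for $P$, and it checks every proof before returning it.

\begin{definition}
Let $T\subseteq\TAUT$. We say that {\bf $P\geq_i Q$ on $T$} if for some $c$
$$
i_P(\tau)\le c\cdot i_Q(\tau)+c\ ,\quad\mbox{for all }\tau\in T\ .
$$
The system $P$ is {\bf search-optimal on $T$} if this holds for every $Q$.
\end{definition}

Finite changes of $T$ do not affect these notions. By Lemma~\ref{basic}, $P\geq_i Q$ on $T$ iff some $(A,P)$ has at most polynomial slow-down on $T$ over every $(B,Q)$. So all our statements apply to time as well as to information. If a p-time function translates $Q$-proofs of formulas from $T$ into $P$-proofs then $P\geq_i Q$ on $T$: run $B_Q$ and translate.

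\begin{definition}
A system $P$ {\bf admits projection} if a p-time function turns any $P$-proof of $\tau\wedge\sigma$, where $\tau$ and $\sigma$ share no atom, into a $P$-proof of $\tau$.

A system $Q$ {\bf admits padding} if a p-time function turns any $Q$-proof of $\tau$ and any true formula $\sigma$ without atoms into a $Q$-proof of $\tau\wedge\sigma$.
\end{definition}

Frege and Extended Frege systems, and their extensions by p-time sets of axioms, have both properties. Given arbitrary $P$ and $Q$, allow a proof to be followed by any number of projection steps, or of padding steps, respectively. This gives a system $P^-\geq_p P$ that admits projection and a system $Q^+\geq_p Q$ that admits padding. A p-optimal $P$ p-simulates $P^-$, so projection is a necessary condition for p-optimality.

For $u\in\bits^\ell$ let $[u]$ be the formula $1\vee u_1\vee\dots\vee u_\ell$, built from constants and bracketed in a fixed way. We assume a standard encoding in which constants and connectives take $O(1)$ bits and atoms are indexed in binary. For a system $Q$ put
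$$
\theta(w,r)\ :=\ Q(w)\wedge([w]\wedge[r])\ .
$$
This is a tautology from which $w$ and $r$ can be read off, and for a constant $a$
\begin{equation}\label{len}
|\theta(w,r)|\le a\,(|Q(w)|+|w|+|r|+1)\ .
\end{equation}
Writing a proof into the instance is the padding technique of Messner \cite{Mes}. The string $r$ will move the formula out of the set that the comparison ignores.

\begin{lemma}\label{key}
Assume that $Q$ admits padding and $P\geq_i Q$ on $T$. Then there is $c$ such that $B_P$ finds a proof of each $\theta(w,r)\in T$ within $|\theta(w,r)|^c$ steps.
\end{lemma}

\prf
A p-time algorithm reads $w$ and $r$ off $\theta=\theta(w,r)$ and pads $w$ to a $Q$-proof of $\theta$. Hence $i_Q(\theta)\le O(\log|\theta|)$. For $\theta\in T$ the same kind of bound holds for $i_P(\theta)$, and Lemma~\ref{basic} applies.
\qed

A set is {\bf sparse} if it has $m^{O(1)}$ elements of length at most $m$. There are fewer than $2^s$ programs shorter than $s$, so
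\begin{equation}\label{count}
|\{u\ |\ Kt(u)<s\}|<2^s\quad\mbox{for every integer }s\geq0\ .
\end{equation}
In particular, each set $S_k:=\{\tau\ |\ Kt(\tau)\le k\log|\tau|\}$ is sparse. Call $T\subseteq\TAUT$ {\bf complex} if $T\cap S_k$ is finite for all $k$.

\begin{theorem}\label{pair}
Let $P$ admit projection and let $Q$ admit padding. The following are equivalent:
\begin{enumerate}
\item $P\geq_p Q$,
\item $P\geq_i Q$,
\item $P\geq_i Q$ on every complex set,
\item $P\geq_i Q$ on $\TAUT\setminus X$, for some sparse set $X$.
\end{enumerate}
\end{theorem}

\prf
We have noted that 1 implies 2, and 2 clearly implies 3.

Assume that 4 fails. Then for every $k$ there is $\tau_k\in\TAUT\setminus S_k$ with $i_P(\tau_k)>k\cdot i_Q(\tau_k)+k$. The sets $S_k$ increase with $k$, so $\{\tau_k\ |\ k\geq1\}$ is complex. Hence 3 fails.

Now assume 4, and let $X$ have at most $m^d$ elements of length at most $m$, for all $m\geq2$. Given $w$, put
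$$
n:=|Q(w)|+|w|+1\ ,\qquad \ell:=(d+1)\lceil\log n\rceil\ .
$$
For large $n$ the formulas $\theta(w,r)$ with $r\in\bits^\ell$ have length at most $2an$, by (\ref{len}). They are distinct and their number is at least $n^{d+1}>(2an)^d$. So one of them lies outside $X$.

Run $B_P$ on each of these $n^{O(1)}$ formulas for the time given by Lemma~\ref{key}. At least one run returns a proof, and projection turns it into a $P$-proof of $Q(w)$. The finitely many remaining $w$ are handled by a table. This proves 1.
\qed

A p-time constructible sequence $\tau_n$ with $|\tau_n|\geq n$ lies, up to finitely many members, in some $S_k$. It is therefore sparse and has finite intersection with every complex set. Thus both forms of remedy (a) give back p-simulation.

For a function $f$ define
$$
C_f\ :=\ \{\tau\in\TAUT\ |\ Kt(\tau)\geq f(|\tau|)\}\ .
$$

\begin{corollary}\label{main}
There is $f(m)=\omega(\log m)$ such that for every proof system $P$ the following are equivalent:
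\begin{enumerate}
\item $P$ is p-optimal,
\item $P$ admits projection and is search-optimal on every complex set,
\item $P$ admits projection and is search-optimal on $C_f$.
\end{enumerate}
In particular, a p-optimal proof system exists iff some proof search algorithm is time-optimal on $C_f$.
\end{corollary}

\prf
Item 1 implies 2, and 2 implies 3 because $C_f$ is complex.

Let $P$ admit projection and fail to p-simulate some $Q$. By Theorem~\ref{pair} there is a complex set $T_P$ on which $P\geq_i Q^+$ fails. The function
$$
g_P(m):=\min\{Kt(\tau)/\log|\tau|\ |\ \tau\in T_P,\ |\tau|\geq m\}\qquad(m\geq2)
$$
tends to infinity. There are countably many such $P$, so some $g$ tends to infinity and is eventually below each $g_P$. Put $f(m):=g(m)\log m$. Each $T_P\setminus C_f$ is finite, so no such $P$ is search-optimal on $C_f$. Hence 3 implies 1.

For the last sentence pass from $P$ to $P^-$.
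\qed

\section{Incompressible formulas}\label{threshold}

Corollary~\ref{main} gives no control over the growth of $f$. We now allow any threshold $f(m)=o(m)$. Call a set {\bf thin} if it has $2^{o(m)}$ elements of length at most $m$. By (\ref{count}), $\TAUT\setminus C_f$ is thin. The same would be true with unbounded Kolmogorov complexity in place of $Kt$.

A {\bf Las Vegas search problem} is a p-time relation $S(x,r)$ with a polynomial $q$ such that, for every $x$, at least half of all $r\in\bits^{q(|x|)}$ satisfy $S(x,r)$. Such strings $r$ are {\em solutions} for $x$. Consider the hypothesis
\begin{itemize}
\item[(D)] {\em For every Las Vegas search problem some p-time function maps each $x$ to a solution for $x$.}
\end{itemize}
It implies $\mathrm{ZPP}=\mathrm{P}$. By Impagliazzo and Wigderson \cite{IW} it holds if some language in E needs circuits of size $2^{\Omega(m)}$ at all large lengths $m$.

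\begin{theorem}\label{thin}
Let $P$ admit projection, let $Q$ admit padding, and let $P\geq_i Q$ on $\TAUT\setminus X$ for a thin set $X$. Then a zero-error randomized algorithm translates $Q$-proofs into $P$-proofs of polynomial size in expected polynomial time. If (D) holds then $P\geq_p Q$.

In particular, if some proof search algorithm is time-optimal on $C_f$ for some $f(m)=o(m)$ then a size-optimal proof system exists, and under (D) a p-optimal one exists.
\end{theorem}

\prf
Take a polynomial $q$ with $n:=q(|w|)\geq|Q(w)|+|w|+1$ for all $w$. The $2^n$ formulas $\theta(w,r)$ with $r\in\bits^n$ have length at most $2an$, so only $2^{o(n)}$ of them lie in $X$.

Let $S(w,r)$ say that $B_P$ finds a proof of $\theta(w,r)$ within $|\theta(w,r)|^c$ steps. Here $c$ is the constant from Lemma~\ref{key}, enlarged to cover the finitely many short $w$. Then $S$ is a Las Vegas search problem. A solution for $w$ gives, in p-time and by projection, a $P$-proof of $Q(w)$. We find a solution by sampling, or deterministically under (D).

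For the last statement let $(A,P)$ be time-optimal on $C_f$, and apply the first part to $P^-$ and all systems $Q^+$.
\qed

We show next that (D) cannot be weakened. We use the following form of the generator of \cite{IW}; see also Umans \cite{Uma}. The size of a circuit includes its inputs.

\begin{theorem}[Impagliazzo and Wigderson]\label{iw}
For every $\eta>0$ there are $\gamma>0$ and a p-time algorithm $G$ such that the following holds for all large $m$. Let $z\in\bits^m$, padded by zeros to the nearest power of two, be the truth table of a function with no circuit of size $m^\eta$. Then the list $G(z)$ contains an accepted input of every circuit of size at most $m^\gamma$ that accepts at least half of its inputs.
\end{theorem}

In the next proof a formula serves as its own source of randomness. This use of an input goes back to Goldreich and Wigderson \cite{GW}. Strings of high $Kt$ complexity are used as hard truth tables by Allender et al.\ \cite{ABKMR}.

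\begin{theorem}\label{exact}
Let $\epsilon>0$, $f(m)\geq m^\epsilon$ and $f(m)=o(m)$. The following are equivalent:
\begin{enumerate}
\item hypothesis (D),
\item whenever $P$ admits projection, $Q$ admits padding and $P\geq_i Q$ on $C_f$, we have $P\geq_p Q$.
\end{enumerate}
If at least one proof system is search-optimal on $C_f$, they are also equivalent to:
\begin{enumerate}
\item[3.] every system that admits projection and is search-optimal on $C_f$ is p-optimal.
\end{enumerate}
\end{theorem}

\prf
Theorem~\ref{thin} shows that 1 implies 2 and 3.

For the converses fix a Las Vegas search problem $S$. Take $G$ and $\gamma$ from Theorem~\ref{iw} for $\eta:=\epsilon/2$. Choose an integer $b$ so that, for large $m$ and $|x|^b\le m$, the predicate $S(x,\cdot)$ has a circuit of size at most $m^\gamma$. Say that $x$ is {\em relevant} to $\tau$ if $[x]$ is a subformula of $\tau$ and $|x|^b\le|\tau|$.

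Let $P$ admit projection. Define a system $P_S$ in which a proof of $\tau$ is a $P$-proof of $\tau$ together with solutions for all strings relevant to $\tau$. Any other string is a proof of the constant $1$. This system has three properties.

\medskip
(i) {\em $P_S$ admits projection.} A string relevant to $\tau$ is relevant to $\tau\wedge\sigma$, so the solutions needed are already present.

\medskip
(ii) {\em $P_S\geq_i P$ on $C_f$.} If a string of length $m$ is given by a circuit of size $m^{\epsilon/2}$ then its $Kt$ complexity is at most $m^{\epsilon/2}(\log m)^{O(1)}$, which is below $m^\epsilon$ for large $m$. So every long enough $\tau\in C_f$ satisfies the hypothesis of Theorem~\ref{iw}, and $G(\tau)$ contains a solution for each $x$ relevant to $\tau$. Hence $P$-proofs of these formulas extend to $P_S$-proofs in p-time.

\medskip
(iii) {\em If $P_S$ p-simulates a Frege system $F$ then $S$ is solvable in p-time.} Given $x$, construct an $F$-proof of $[x]\wedge[0^{|x|^b}]$ and translate it. The string $x$ is relevant to this formula, so the translation contains a solution for $x$.

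\medskip
If 2 holds, take $P:=F$. Then (i) and (ii) give $F_S\geq_p F$, and (iii) applies. If 3 holds and $P_0$ is search-optimal on $C_f$, take $P:=P_0^-$. Then (i) and (ii) make $P_S$ p-optimal, and (iii) applies again.
\qed

\section{Formulas hard for all algorithms}\label{cores}

The formulas $\theta(w,r)$ may be incompressible, but they still form a p-time set of tautologies. To model remedy (c) we discard all such sets. Following Lynch \cite{Lyn}, call $T\subseteq\TAUT$ a {\bf core} if it has finite intersection with every p-time decidable subset of $\TAUT$. For every $k$, every proof search algorithm needs more than $|\tau|^k$ steps on all but finitely many members of a core.

We use the hypothesis
\begin{itemize}
\item[(H)] {\em There are a p-time relation $V$ and $\delta>0$ such that the language
$$
L:=\{x\ |\ \forall y\in\bits^{|x|}\ V(x,y)\}
$$
needs circuits of size $2^{\delta m}$ at all large lengths $m$.}
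\end{itemize}
By prefix search, (H) holds if inverting some length-preserving p-time function needs circuits of size $2^{\Omega(m)}$. Since $L\in\mathrm{E}$, (H) implies (D).

\begin{theorem}\label{core}
Assume (H) and let $f(m)=o(m)$. A proof system $P$ is p-optimal iff it admits projection and is search-optimal on every core contained in $C_f$.
\end{theorem}

\prf
Only the if-direction needs an argument. Let $Q$ be any system. By Cook's theorem there is a formula $\sigma_x$, computable in p-time from $x$, that is a tautology iff $x\in L$. Put
$$
\theta(w,r,x)\ :=\ Q(w)\wedge([w]\wedge[r]\wedge[x]\wedge\sigma_x)\ ,
$$
where $\sigma_x$ is written in the first atoms not occurring in $Q(w)$. Extend $Q$ to a system $Q'$ in which, for $x\in L$, the tuple $(w,r,x,1^{2^{|x|}})$ is a proof of this formula. The last component gives enough time to check that $x\in L$. For $x\in L$ we have
\begin{equation}\label{qprime}
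i_{Q'}(\theta(w,r,x))\le O(|x|+\log|\theta(w,r,x)|)\ .
\end{equation}

We claim that $P\geq_i Q'$ on $C_f\setminus X$ for a single p-time set $X\subseteq\TAUT$. List, non-effectively, all p-time subsets of $\TAUT$ and let $X_k$ be the union of the first $k$. If the claim fails, pick $\tau_k\in C_f\setminus X_k$ with $i_P(\tau_k)>k\cdot i_{Q'}(\tau_k)+k$. These formulas form a core inside $C_f$ on which $P$ is not search-optimal, a contradiction.

Fix such an $X$, and a polynomial $q$ with $n:=q(|w|)\geq|Q(w)|+|w|+2$. There is a constant $d$ such that for all $w$, all $r\in\bits^n$ and all $\ell\le n$ the set
$$
\{x\in\bits^\ell\ |\ \theta(w,r,x)\in X\}
$$
has a circuit of size $n^d$. This set is contained in $L$, because $X\subseteq\TAUT$. Choose an integer $k>d/\delta$ and put $\ell:=k\lceil\log n\rceil$. By (H), for large $n$ the set differs from $L\cap\bits^\ell$. So for every $r$ there is $x_r\in L\cap\bits^\ell$ with $\theta(w,r,x_r)\notin X$.

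The $2^n$ tautologies $\theta(w,r,x_r)$ are distinct and have length $O(n)$. Hence all but $2^{o(n)}$ of them lie in $C_f\setminus X$. By the claim and (\ref{qprime}), $B_P$ proves each of those within $n^c$ steps, for a constant $c$.

Let $S(w,r)$ say that for some $x\in\bits^\ell$ the algorithm $B_P$ proves $\theta(w,r,x)$ within $n^c$ steps. This relation is p-time, as $2^\ell\le n^{O(1)}$. After declaring it true for the finitely many short $w$, it is a Las Vegas search problem. By (D) we find in p-time a solution $r$, then $x$ and the proof, and projection gives a $P$-proof of $Q(w)$. Short $w$ are handled by a table.
\qed

\section{A relativized separation}\label{oracle}

Theorem~\ref{exact} concerns individual systems. It leaves room for an unconditional proof that an algorithm optimal on $C_f$ yields {\em some} p-optimal system. We show that no such proof relativizes.

Relative to an oracle $O$, formulas may contain connectives $O(y_1,\dots,y_s)$, and all machines, including those in the definition of $Kt$, may query $O$. Whether a formula of length $m$ is a tautology depends only on strings shorter than $m$. We use the fact that queries made by a short computation on a simple input are themselves simple. The same fact drives the oracle constructions of Ren and Santhanam \cite{RS}.

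\begin{theorem}\label{sep}
For every $f(m)=\omega(\log m)$ there is an oracle relative to which some proof search algorithm is time-optimal on $C_f$ but no p-optimal proof system exists.
\end{theorem}

\prf
Let $N_1,N_2,\dots$ list the deterministic oracle machines and put
$$
\varphi_{j,n}\ :=\ \neg O(1^j,0,y_1,\dots,y_n)\ .
$$
During the construction some strings are {\em frozen}, and they stay outside $O$. A string $0\tau$ belongs to $O$ iff it is not frozen and $\tau$ is a tautology relative to $O$. This rule refers only to shorter strings. Other strings belong to $O$ only if we add them explicitly.

There is one stage for each pair $(j,k)$. Consider any oracle and a query $0\tau$ made by $N_j$ on $\varphi_{j,n}$ within $n^k$ steps. Given $n$ and the ordinal number of the query, we can print $\tau$ by repeating the computation. So $Kt(\tau)\le c_{j,k}\log n$, where $c_{j,k}$ depends neither on $n\geq2$ nor on the oracle.

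At stage $(j,k)$ choose $n$ larger than all earlier choices and than the lengths of all strings frozen or added so far, and such that
$$
n^k<2^n\qquad\mbox{and}\qquad f(m)>c_{j,k}\log n\ \mbox{ for all }m\geq n-1\ .
$$
The rules above now fix $O$ on strings shorter than $n$. Run $N_j$ on $\varphi_{j,n}$ for $n^k$ steps. Answer every query of length at least $n$ negatively and freeze it. If the machine accepts, add to $O$ a string $1^j0y$ with $|y|=n$ that is not frozen. The simulated run is the true run relative to the final oracle.

By the choice of $n$, no frozen string $0\tau$ has $\tau\in C_f$. Thus $\{\tau\ |\ 0\tau\in O\}$ is a p-time set of tautologies containing $C_f$. In a system $P$ that takes its members as axioms we have $i_P(\tau)\le O(\log|\tau|)$ on $C_f$. By Lemma~\ref{basic}, $(B_P,P)$ is time-optimal on $C_f$.

Assume that some $Q$ is p-optimal, and let $N_j$ accept iff $B_Q$ finds a proof. This machine accepts only tautologies, so no string was added at any stage $(j,k)$. Hence all $\varphi_{j,n}$ are tautologies. They are then axioms of some proof system, which $Q$ p-simulates. It follows that for some $k$ and all $n\geq2$ the machine $N_j$ accepts $\varphi_{j,n}$ within $n^k$ steps. But then a string was added at stage $(j,k)$, a contradiction.
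\qed

\section{Effective speed-up}\label{effective}

If no optimal algorithm exists then every algorithm can be improved, and one may ask whether an improvement can be computed. For proof size this is the question about computable jump operators, studied by Khaniki \cite{Kha} and Egidy \cite{Egi}.

An {\bf operator} is a partial computable map on programs. It has to be defined on all legitimate inputs. A program for a proof system is required to run in p-time.

Let $M_1,M_2,\dots$ be a standard list of deterministic machines, and let $T_j(i)\le\infty$ be the running time of $M_j$ on $1^i$.

\begin{definition}
An {\bf NP-gap} is a total function $h$ on positive integers with $h(i)>i$ such that
\begin{enumerate}
\item for all $j\le i$, either $T_j(i)\le h(i)$ or $T_j(i)>h(i)^i$,
\item the set $\{(1^i,1^n)\ |\ h(i)\le n\}$ is in NP.
\end{enumerate}
\end{definition}

The argument of the Trakhtenbrot--Borodin gap theorem \cite{Bor} gives a computable $h$ satisfying item 1. The issue is item 2. A different link between p-optimality and halting times of nondeterministic machines was found by Chen and Flum \cite{CF}.

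\begin{theorem}\label{gap}
The following are equivalent:
\begin{enumerate}
\item an operator assigns to each proof system $P$ a system $Q$ with $P\not\geq_p Q$,
\item an operator assigns to each proof search algorithm $(A,P)$ a proof search algorithm $(B,Q)$ with $(A,P)\not\geq_t(B,Q)$,
\item for some computable $f(m)=\omega(\log m)$, an operator assigns to each system $P$ a system $Q$ such that $P\geq_i Q$ fails on $C_f$,
\item an NP-gap exists.
\end{enumerate}
\end{theorem}

\prf
To get 2 from 3, return $(B_Q,Q)$. To get 1 from 2, apply the operator to $(B_P,P)$ and return the second component. Both are correct by Lemma~\ref{basic}.

\medskip
{\em Item 1 implies 4.} Let $J$ be the operator. We use a system that tries to simulate its own image under $J$, as in \cite{Egi}.

For a program $p$, say that $w$ {\em yields $\tau$ by $n$} if $|w|\le n$, $J(p)$ halts within $n$ steps, and the program it returns prints $\tau$ on input $w$ within $n$ steps. Say that $p$ {\em errs by $n$} if some $w$ yields by $n$ a string outside $\TAUT$. This property is monotone in $n$ and is an NP property of $(p,1^n)$. For fixed $p$ it is decidable in time $2^{O(n)}$.

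By the recursion theorem there are programs $p_i$, computable in p-time from $1^i$, that work as follows. Inputs $0u$ are treated as truth-table proofs. On input $1\langle w,1^n\rangle$ with $n>i$, the program prints $\tau$ if $w$ yields $\tau$ by $n$ (for $p=p_i$) and
\begin{itemize}
\item[$(*)$] for every $j\le i$ with $T_j(i)\le n^i$ we have $T_j(i)\le\log n$, and $p_i$ does not err by $T_j(i)$.
\end{itemize}
In all other cases it prints the constant $1$. For fixed $i$, condition $(*)$ is checked in time polynomial in $n$. The usual self-referential construction has polynomial overhead, so $p_i$ runs in p-time. Let $P_i$ be the function it computes. Its range contains $\TAUT$.

Suppose that $p_i$ never errs. Then $P_i$ is a proof system, so $J(p_i)$ is a p-time program for a system $Q$. Condition $(*)$ holds for all large $n$. Hence, for large $c$, the map $w\mapsto1\langle w,1^{(|w|+c)^c}\rangle$ shows that $P_i\geq_p Q$. This contradicts the choice of $J$. We may therefore define
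$$
h(i)\ :=\ \min\{n>i\ |\ p_i\mbox{ errs by }n\}\ ,
$$
and the relation $h(i)\le n$ is in NP.

Suppose that $h(i)<T_j(i)\le h(i)^i$ for some $j\le i$. If some $w$ yields a non-tautology by $n>i$ then $n\geq h(i)$. So $T_j(i)\le n^i$, and $(*)$ fails because $p_i$ errs by $T_j(i)$. Thus $P_i$ prints only tautologies and is a proof system. Then $J(p_i)$ computes a proof system and $p_i$ never errs, a contradiction. Hence $h$ is an NP-gap.

\medskip
{\em Item 4 implies 3.} Let $h$ be an NP-gap. By Cook's theorem there are formulas $\psi_{i,n}$ for $n>i$, longer than $n$ and computable in time $n^{O(1)}$, such that
$$
\psi_{i,n}\in\TAUT\quad\mbox{iff}\quad n<h(i)\ .
$$
Put $\ell(i,n):=\lfloor\sqrt i\rfloor\lceil\log n\rceil$. Fix $b$ such that $|\psi_{i,n}\wedge[r]|\le n^b$ whenever $|r|=\ell(i,n)$. Define
$$
\iota(m):=\min\{i\ |\ h(i)^b\geq m\}\ ,\qquad f(m):=\lfloor\iota(m)^{1/3}\rfloor\lfloor\log m\rfloor\ .
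$$
The function $h$ is computable and $\iota$ tends to infinity. So $f$ is computable and $f(m)=\omega(\log m)$.

Given a program for $P$, construct a machine $M_j$ that on input $1^i$ works in rounds $n=i+1,i+2,\dots$. In round $n$, for every $r\in\bits^{\ell(i,n)}$, it runs $B_P$ on $\psi_{i,n}\wedge[r]$ for $2^{\ell(i,n)}$ steps. It halts if none of these runs finds a proof.

Let $n_i$ be the last round. Since $\psi_{i,h(i)}$ is not a tautology, $n_i\le h(i)$. Round $n$ takes more than $n$ steps and at most $n^{O(\sqrt i)}$ steps, so
$$
n_i<T_j(i)\le h(i)^{c\sqrt i}\ .
$$
All runs of $B_P$ are clocked, so the integer $c$, like $j$, is computable from the program for $P$. Put $i_0:=\max(j,c^2)$. For $i\geq i_0$ we have $T_j(i)\le h(i)^i$, and the gap improves this to
$$
n_i<T_j(i)\le h(i)\ .
$$
Therefore
$$
Y\ :=\ \{\psi_{i,n}\wedge[r]\ |\ i_0\le i<n<T_j(i),\ r\in\bits^*\}
$$
is a set of tautologies. It is p-time: try all $i<n$ below the length of the formula, and run $M_j$ on $1^i$ for $n$ steps. The operator returns the system $Q$ that extends $P$ by accepting each member of $Y$ as its own proof. On $Y$ we have $i_Q(\tau)\le O(\log|\tau|)$.

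Let $i\geq i_0$ and $\ell:=\ell(i,n_i)$. By (\ref{count}) there is $r\in\bits^\ell$ such that $\tau_i:=\psi_{i,n_i}\wedge[r]$ has $Kt(\tau_i)\geq\ell$. This formula is in $Y$. Its length $m$ satisfies $m\le n_i^b\le h(i)^b$, so
$$
\iota(m)\le i\qquad\mbox{and}\qquad\ell\geq\lfloor\sqrt i\rfloor(\log m)/b\ .
$$
Hence $\tau_i\in C_f$ for all large $i$. By the definition of $n_i$, the algorithm $B_P$ needs more than $2^\ell$ steps on $\tau_i$, so $i_P(\tau_i)\geq\Omega(\ell)$. The ratio $i_P(\tau_i)/i_Q(\tau_i)$ thus tends to infinity, and $P\geq_i Q$ fails on $C_f$.
\qed

\section{Concluding remarks}

Removing uniform sequences does not separate the proof search problem from the optimality problem. Neither does any threshold $o(|\tau|)$ under (D), nor the restriction to cores under (H). The conjecture of \cite{KP} that no size-optimal system exists excludes, with no further hypothesis, an optimal algorithm for each of these thresholds, including $(\log|\tau|)^2$.

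We have not shown unconditionally that optimality above a prescribed threshold yields a p-optimal system. By Theorem~\ref{sep} this would need a non-relativizing argument. By Theorem~\ref{exact} its version for pairs of systems is, at thresholds $|\tau|^\epsilon$, equivalent to (D) and so implies $\mathrm{ZPP}=\mathrm{P}$. We do not know how far (H) can be weakened in Theorem~\ref{core}. Nor do we know whether the non-existence of a p-optimal system already gives an NP-gap; for proof size, Egidy \cite{Egi} separates non-optimality from its effective form by an oracle.

\end{document}
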